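\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Absence of Free Spin-$\frac12$ Excitations in Unfrustrated BEC of
Interacting Spin-1 Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that lattice spin-1 atoms with antiferromagnetic interactions and
ordinary tunneling have no free spin-$\frac12$ excitations whenever spin is
gapped, in any dimension and even if singlet excitations are gapless. At any
positive quadratic Zeeman energy, no gap needs to be assumed. The obstruction
is the sign of the matrix elements: a solvable condensate without this sign
property has free spin-$\frac12$ excitations in every dimension $d\ge2$.
\end{abstract}

\maketitle

Bose-Einstein condensates (BEC) of spin-1 atoms \cite{Ho} with
antiferromagnetic interactions can lose their spin order in a lattice and
still remain phase coherent \cite{Demler}. Zhou \cite{Zhou} proposed that
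such a state supports collective excitations of spin $\frac12$, which are
charges of a gauge field induced by spin fluctuations. His effective theory
predicts that they are confined in two dimensions but free in a weakly
disordered three-dimensional lattice, where the gauge field is massless.
Later work has established that integer spins can fractionalize in this way.
It happens in sigma models with suppressed hedgehogs \cite{Motrunich} and in
liquids of Haldane chains \cite{Yao,Wang}. There are solvable examples with a
discrete spin symmetry \cite{BenZion}, and the phases with a massless photon
have been classified \cite{Zou}. These works do not determine whether the
Hamiltonian of the atoms has such a phase.

The rigorous results known to us leave this question open. Katsura and Tasaki
\cite{Katsura} obtained the total spin and the signs of the finite-volume
ground state, which do not fix the quantum numbers of separated excitations.
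Positivity is known to obstruct many topological orders \cite{Sign}, but not
ordinary $Z_2$ or $U(1)$ gauge theories. The closest result, due to Ellison
{\em et al.} \cite{Ellison}, excludes nonnegative wavefunctions, in a basis
where the symmetry is diagonal, for nontrivial one-dimensional
symmetry-protected states prepared by finite-depth circuits. Index theorems
\cite{Bachmann} require a gap to all excitations, which a condensate lacks,
and they allow fractions when the ground state is degenerate.

In this paper we answer the question at the level of the microscopic
Hamiltonian. We prove that 1) with ordinary tunneling and a spin gap, free
excitations carry integer spin, in every dimension and at every coupling;
2) the boundary condition that would force half a flux quantum on the gauge
field costs less than any inverse power of the system size, contrary to the
massless phase of Ref.~\cite{Zhou}; 3) a quadratic Zeeman energy $q>0$ always
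produces the gap needed for 1), which then holds unconditionally; 4) once the
condition on signs is dropped, free spin-$\frac12$ excitations do occur in a
spin-gapped BEC for all $d\ge2$.

Consider a periodic cubic lattice of $L^d$ sites, with $L$ a multiple of 8.
Let $b_{r\alpha}$ annihilate an atom at site $r$ in the Cartesian spin state
$\alpha=x,y,z$, so that
$S^\alpha_r=-i\epsilon_{\alpha\beta\gamma}b^\dagger_{r\beta}b_{r\gamma}$.
The Hamiltonian is
\begin{align}
H={}&\sum_r\Big[\frac{U_0}{2}n_r^2-\mu n_r+\frac{U_2}{2}{\bf S}_r^2
+q(n_r-n_{rz})\Big]\nonumber\\
&-t\sum_{\langle rr'\rangle,\alpha}
(b^\dagger_{r\alpha}b_{r'\alpha}+{\rm h.c.}),
\label{model}
\end{align}
with $U_0,U_2,t>0$ and $q\ge0$. Here
$n_{r\alpha}=b^\dagger_{r\alpha}b_{r\alpha}$ and
$n_r=\sum_\alpha n_{r\alpha}$; their sums over sites are $N_\alpha$ and $N$.
The lowest energy over all $N$ is $E_0$. At $q=0$ the bracket is the
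single-site Hamiltonian of Ref.~\cite{Zhou}. The microscopic coupling between
sites is not written there, and we take the usual tunneling \cite{Demler}.

The argument applies to any sum $H=\sum_Xh_X$ of terms of bounded range, with
a bounded number of terms per site, that has three properties.

(a) Each $S^z_r$ has integer eigenvalues. Each $h_X$ commutes with the total
$S^z$ and with a product of single-site unitaries $R=\prod_rR_r$, where
$R_r^2=1$ and $R_rS^z_rR_r=-S^z_r$. We call states and operators even or odd
according to $R$.

(b) There is an orthonormal product basis in which $R_r$ and $e^{i\pi S^z_r}$
are diagonal and every $h_X$ has real, nonpositive off-diagonal elements. We
call such an $H$ unfrustrated.

(c) All odd states have energy at least $E_0+\Delta$, with $\Delta>0$.

Eq.~\ref{model} satisfies (a) and (b) in the basis of occupation numbers
$n_{r\alpha}$. Indeed ${\bf S}_r^2=n_r(n_r+1)-A_r^\dagger A_r$, where
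$A_r=\sum_\alpha b_{r\alpha}^2$ annihilates a singlet pair, and
$e^{i\pi S^z_r}=(-1)^{n_{rx}+n_{ry}}$. At $q=0$ we choose
$R=(-1)^{N_x+N_z}$, the rotation by $\pi$ about $y$. Singlets are even and
every other multiplet contains odd states, so (c) is precisely the spin gap
assumed in Ref.~\cite{Zhou}. At $q>0$ we choose $R=(-1)^{N_y}$ and will prove
(c) with $\Delta=q$. Nothing is assumed about even states. They may include
phonons, photons and any number of degenerate vacua.

We first treat bounded terms, and return to the unbounded occupations of
Eq.~\ref{model} afterwards. Choose units with $\|h_X\|\le1$, and let
$1/L\le\Delta\le1$ with $L$ large. The dimension of a site and $\|S^z_r\|$
may grow as a fixed power of $L$. The symbol $\varepsilon$ stands for a bound
\begin{equation}
\varepsilon=CL^p e^{-c\Delta L},
\label{eps}
\end{equation}
and $O(\varepsilon)$ for an operator whose norm obeys such a bound. The
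positive constants $C,c,p$ are independent of $L$ and $\Delta$ and may change
from line to line. The projector on energies up to $E_0+\Delta/2$ is denoted
by $\Pi$. By (c), $R\Pi=\Pi$.

To assign a spin to an excitation, let $Q=\sum_{0<r_1\le L/2}S^z_r$ be the
spin in one half of the lattice. This operator has integer eigenvalues but
fluctuates even in the ground state. As with fractional charge
\cite{Kivelson}, a sharp quantum number appears only after the fast
fluctuations at the boundary are averaged out. Surround the two faces of the
half lattice by the slabs $\Sigma_-=\{-L/8<r_1\le L/8\}$ and
$\Sigma_+=\{3L/8<r_1\le5L/8\}$. Write $Q=Q_-+Q_m+Q_+$, where $Q_\pm$ is the
part inside $\Sigma_\pm$. We define the spin of the region as
\begin{align}
{\cal S}&={\cal S}_-+Q_m+{\cal S}_+,\nonumber\\
{\cal S}_\pm&=\int du\,g(u)\,e^{iuH_{\Sigma_\pm}}Q_\pm e^{-iuH_{\Sigma_\pm}}.
\label{spin}
\end{align}
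Here $H_\Sigma$ is the sum of the terms contained in $\Sigma$,
$g(u)=e^{-u^2/4\tau^2}/(2\tau\sqrt\pi)$ and $\tau^2=L/\Delta$. We will see
that, up to $O(\varepsilon)$, ${\cal S}$ is the time average of $Q$ and
annihilates all states in the range of $\Pi$. It is a version of the dressed
charge used in flux insertion arguments \cite{Hastings,Bachmann}. Its
eigenvalues need not be integers.

Our main result is as follows. {\em Assume (a)--(c). Let $\phi$, $\psi_-$ and
$\psi_+$ be normalized states such that $\phi$ has the same reduced density
matrix as $\psi_-$ on $\Sigma_-$, and as $\psi_+$ on $\Sigma_+$. Then}
\begin{equation}
\|(e^{2\pi i{\cal S}}-1)\phi\|\le
2\sum_\pm\|(1-\Pi)\psi_\pm\|+\varepsilon .
\label{main}
\end{equation}

To see what Eq.~\ref{main} excludes, recall the operational meaning of a free
excitation \cite{Oshikawa}, which we adopt. Starting from a ground state
$\psi_-$, one can create a pair and move one partner across $\Sigma_+$
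without touching $\Sigma_-$. This gives a state $\phi$ with one excitation in
each half. One can then reunite the partners across $\Sigma_-$, without
touching $\Sigma_+$, and annihilate them into a state $\psi_+$ of low energy.
This may be another ground state, or it may contain soft phonons or a
spread-out electric flux. If ${\cal S}\phi=s\phi$, Eq.~\ref{main} gives
\begin{equation}
\langle\psi_+|1-\Pi|\psi_+\rangle\ge\sin^2\pi s-\varepsilon .
\label{sine}
\end{equation}
Free excitations therefore have integer $s$. For $s=\frac12$ the process
leaves an energy above $\Delta/2$ with probability tending to one, however it
is carried out.

The proof compares $H$ with a twisted Hamiltonian in two ways. Flux insertion
maps low-energy states to low-energy twisted states, and positivity forces
the latter to be even.

Let $H_-$ be the sum of the terms that touch $\Sigma_-$, and $H_+=H-H_-$.
By (a), the currents $J_\pm=i[H_\pm,Q]=i[H_{\Sigma_\pm},Q_\pm]$ are supported
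next to the two faces. Eq.~\ref{spin} can be written as
${\cal S}=Q+I_-+I_+$, where
\begin{equation}
I_\pm=\int du\,g(u)\int_0^u du'\,
e^{iu'H_{\Sigma_\pm}}J_\pm e^{-iu'H_{\Sigma_\pm}} .
\label{current}
\end{equation}
By the Lieb-Robinson bound \cite{LR}, replacing $H_{\Sigma_\pm}$ with $H$
changes the inner integrand by at most $CL^pe^{v|u'|-cL}$ in norm, with a
constant $v$. We use this for $|u|\le cL/2v$ and the Gaussian tail of $g$
elsewhere, and find that $I_\pm$ changes by $O(\varepsilon)$. Write
$\overline O=\int du\,g(u)e^{iuH}Oe^{-iuH}$. Since $i[H,Q]=J_-+J_+$ and
$[H_-,I_+]=[H_+,I_-]=0$, we obtain
\begin{align}
{\cal S}&=\overline Q+O(\varepsilon),\nonumber\\
i[H_-,{\cal S}]&=J_-+i[H,I_-]=\overline{J_-}+O(\varepsilon).
\label{average}
\end{align}

Both $Q$ and $J_-$ are odd. For an odd operator $O$ and $y\ge0$, (c) gives
$\|e^{-yH}O\Pi e^{yH}\|\le e^{-y\Delta/2}\|O\|$. Shift the contour in
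$\overline O\,\Pi$ to $u+iy$ with $y=\tau^2\Delta$. As
$|g(u+iy)|=g(u)e^{y^2/4\tau^2}$, it follows that
$\|\overline O\,\Pi\|\le e^{-\Delta L/4}\|O\|$. Therefore
\begin{equation}
{\cal S}\Pi=O(\varepsilon),\qquad [H_-,{\cal S}]\Pi=O(\varepsilon).
\label{sharp}
\end{equation}
The first relation implies $(e^{i\theta{\cal S}}-1)\Pi=O(\varepsilon)$ for
$0\le\theta\le\pi$. Together with the second, it shows that
\begin{align}
D&\equiv e^{-i\pi{\cal S}}H_-e^{i\pi{\cal S}}-H_-\nonumber\\
&=\int_0^\pi d\theta\,e^{-i\theta{\cal S}}\,i[H_-,{\cal S}]\,e^{i\theta{\cal S}}
\end{align}
satisfies $D\Pi=O(\varepsilon)$.

Now twist the boundary condition at one face by a rotation through $\pi$
about $z$, and introduce a unitary supported in $\Sigma_-$:
\begin{equation}
H^z=e^{-i\pi Q}H_-e^{i\pi Q}+H_+,\quad
W=e^{-i\pi Q_-}e^{i\pi{\cal S}_-}.
\end{equation}
The operator $e^{i\pi{\cal S}}$ equals $e^{i\pi Q}W$ times a unitary
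supported in $\Sigma_+$, and $W$ commutes with $H_+$. Hence
\begin{equation}
W^\dagger H^zW=H+D .
\label{insert}
\end{equation}

The second comparison is a diamagnetic inequality \cite{Simon}, applied
within the odd sector. Since $Q$ has integer eigenvalues, $H^z$ commutes with
$R$. By (b), the twist only changes the signs of some off-diagonal elements
of the $h_X$. Let $\chi$ be a normalized odd state, and let $\chi_{\rm abs}$
be obtained by taking the modulus of each amplitude. Because $R$ is diagonal,
$\chi_{\rm abs}$ is also odd, and
\begin{equation}
\langle\chi|H^z|\chi\rangle\ge
\langle\chi_{\rm abs}|H|\chi_{\rm abs}\rangle\ge E_0+\Delta .
\label{dia}
\end{equation}
This is the only use of (b) in the proof of Eq.~\ref{main}.

To combine the comparisons, note that for Hermitian operators $K\ge a$ and
$0\le K'\le a'<a$, any $Y$ obeys $a\|Y\|\le\|KY\|\le\|KY-YK'\|+a'\|Y\|$, so
\begin{equation}
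\|Y\|\le\|KY-YK'\|/(a-a').
\label{syl}
\end{equation}
Take $Y=\frac12(1-R)W\Pi$, with $K=H^z-E_0$ on the odd sector and $K'=H-E_0$
on the range of $\Pi$. Eqs.~\ref{insert} and \ref{dia} give
$\|Y\|\le2\|D\Pi\|/\Delta\le\varepsilon$. On the other hand, $Q_-$ and
${\cal S}_-$ are odd, so that
\begin{equation}
W^\dagger RWR=e^{-i\pi{\cal S}_-}e^{2\pi iQ_-}e^{-i\pi{\cal S}_-}
=e^{-2\pi i{\cal S}_-}.
\end{equation}
Using $R\Pi=\Pi$, we get $(e^{-2\pi i{\cal S}_-}-1)\Pi=-2W^\dagger Y$. The
same argument applies to the other slab, and therefore
\begin{equation}
(e^{2\pi i{\cal S}_\pm}-1)\Pi=O(\varepsilon).
\label{flux}
\end{equation}
Thus the insertion of a full quantum of spin flux acts trivially on every
low-energy state.

Now $e^{2\pi i{\cal S}}=e^{2\pi i{\cal S}_-}e^{2\pi i{\cal S}_+}$, so the
left side of Eq.~\ref{main} is at most
$\sum_\pm\|(e^{2\pi i{\cal S}_\pm}-1)\phi\|$. Each term depends only on the
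reduced density matrix in one slab, and $\phi$ can be replaced in it by
$\psi_\pm$. Splitting $\psi_\pm$ with $\Pi$ and using Eq.~\ref{flux} proves
Eq.~\ref{main}. If the density matrices agree only to within $\delta$ in
trace norm, the same step adds at most $4\sqrt\delta$ to the right side.

We next test the gauge field directly, by means of 't Hooft's twisted
boundary conditions \cite{Hooft}. Let $d\ge2$, let the $h_X$ be rotation
invariant, and let $R$ be the rotation by $\pi$ about $y$. Then (a)--(c) also
hold with $y$ and $z$ interchanged. Let $H^y$ be twisted by $\pi$ about $y$
across a plane normal to the second lattice direction. Let $H^{zy}$ carry
both twists, and call its lowest energy $E^{zy}$. We claim that
\begin{equation}
0\le E^{zy}-E_0\le\varepsilon .
\label{magnetic}
\end{equation}

The lower bound follows as in Eq.~\ref{dia}. For the upper bound, note that
the matrices $1-h_X$ have nonnegative entries. Expanding in them writes
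$Z={\rm Tr}\,e^{-\beta H}$ as a sum over closed paths with nonnegative
weights. In the twisted partition functions $Z^z$, $Z^y$ and $Z^{zy}$, a path
acquires signs $\eta_z$, $\eta_y$ and $\eta_z\eta_y$ respectively. Since
$(1-\eta_z)(1-\eta_y)\ge0$,
\begin{equation}
Z^{zy}\ge Z^z+Z^y-Z .
\label{union}
\end{equation}
Apply $W$ to the eigenstates of $H$ in the range of $\Pi$. The resulting
states are orthonormal, so Eq.~\ref{insert} and Jensen's inequality give
$Z^z\ge e^{-\beta\varepsilon}\,{\rm Tr}\,\Pi e^{-\beta H}$, and likewise for
$Z^y$. Put $\beta=1/(16\varepsilon)$, and let ${\cal N}$ be the dimension of
the Hilbert space. If $\beta\Delta/2\ge\ln(16{\cal N})$, the states outside
$\Pi$ contribute at most $Z/16$. Then $Z^z,Z^y\ge7Z/8$ and $Z^{zy}\ge3Z/4$,
which yields $E^{zy}-E_0\le16\varepsilon\ln(2{\cal N})$. This is of the form
of Eq.~\ref{eps}, because $\ln{\cal N}\le CL^d\ln L$. In the opposite case
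$\varepsilon$ exceeds a fixed inverse power of $L$, and Eq.~\ref{magnetic}
follows from $E^{zy}-E_0\le CL^d$ on increasing $p$.

Eq.~\ref{magnetic} can be compared with the effective theory of
Ref.~\cite{Zhou}. The two twists commute on atoms but anticommute on spinors.
A spin-$\frac12$ field can obey both only if its gauge field carries half a
flux quantum through the $(1,2)$ plane. With a Maxwell action this flux costs
an energy of order $1/L$ in three dimensions, which Eq.~\ref{magnetic} rules
out. The flux is instead screened, as it is when monopoles condense.

We now extend these results to Eq.~\ref{model}, with fixed couplings, a fixed
$\Delta$ and no limit on the occupations. {\em Eqs.~\ref{main}, \ref{sine},
\ref{flux} and, at $q=0$, Eq.~\ref{magnetic} remain valid, with
$\varepsilon=Ce^{-cL^{1/3}}$ and with $\Pi$ the projector on energies up to
$E_0+\Delta/4$.} The constants may now depend on the couplings and on
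$\Delta$. The averages ${\cal S}_\pm$ are formed with the Hamiltonian $H_M$
truncated to $n_r\le M=\lfloor L^{1/3}\rfloor$. On states in which a site of
$\Sigma_\pm$ exceeds this limit we put ${\cal S}_\pm=Q_\pm$.

What is needed is that large occupations are rare. Such bounds are known for
ground states of Bose-Hubbard models \cite{Kim}; we require one on the whole
range of $\Pi$. Fix $r$ and take a ground state of $H'=H-U_0n_r^2/4$. Let
$r'$ be a site where $\langle n_{r'}^2\rangle$ attains its largest value $m$.
Replacing the state of $r'$ by the vacuum cannot lower the energy, so the
terms involving $r'$ have a nonpositive total expectation. The tunneling on a
bond is bounded by $t$ times the number of atoms on it. Hence
$U_0m/4\le(|\mu|+4dt)\sqrt m$, and $m\le C$. With this state as a trial state
for $H$, we find $H'\ge E_0-C$. Thus, for every $r$,
\begin{equation}
\tilde H\equiv H-E_0+C\ge c(1+n_r^2).
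\label{moment}
\end{equation}

Let $P_k$ project on $n_r\ge k$, let $T$ be the sum of the tunneling terms at
$r$, and let $B=P_k\tilde HP_k$ on the range of $P_k$. The operator $T$
conserves the number of atoms on $r$ and its neighbors and is bounded by a
multiple of it, so $T^2\le C\tilde H$. Therefore $B\ge ck^2$ and
$\|B^{-1/2}P_kT\|\le C$. Since $T$ changes $n_r$ by one,
\begin{equation}
P_k\Pi=B^{-1}\big[P_k\Pi\tilde H-P_kT(1-P_k)P_{k-1}\Pi\big].
\end{equation}
With $\|\Pi\tilde H\|\le C$ this gives $\|P_k\Pi\|\le(C/k)\|P_{k-1}\Pi\|$,
and so $\|P_k\Pi\|\le C^k/k!$.

Let $P$ project on the truncated space, so that $H_M=PHP$. Summing over sites
gives $(1-P)\Pi=O(\varepsilon)$. The average of Eq.~\ref{moment} over $r$
shows that $N\le CL^d$ on the range of $\Pi$. For such $N$ the norm of $H$ is
polynomial in $L$, so
\begin{equation}
H_MP\Pi-P\Pi H=-PH(1-P)\Pi=O(\varepsilon).
\label{trunc}
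\end{equation}
The ground-state energy $E_M$ of $H_M$ thus lies in $[E_0,E_0+\varepsilon]$.
For large $L$, $H_M$ satisfies (a)--(c) with gap $3\Delta/4$. Its terms have
norm at most $CM^2$, so after rescaling the exponent in Eq.~\ref{eps} is of
order $L/M^2\ge L^{1/3}$. Let $\Pi_M$ be its projector on energies up to
$E_M+3\Delta/8$. Eqs.~\ref{syl} and \ref{trunc} give
$(1-\Pi_M)\Pi=O(\varepsilon)$. Hence Eq.~\ref{flux} and the relation
${\cal S}\Pi=O(\varepsilon)$ pass from $H_M$ to $H$, and Eqs.~\ref{main} and
\ref{sine} follow as before. Eq.~\ref{magnetic} also carries over, because
truncation can only raise $E^{zy}$.

Next we prove that for $q>0$, property (c) holds with $\Delta=q$. The
Hamiltonian conserves $N$ and the parities of $N_x$, $N_y$ and $N_z$.
Tunneling moves atoms between sites, and $A_r^\dagger A_r$ converts a pair of
one Cartesian state into a pair of another. All configurations in a sector
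are therefore connected. By the Perron-Frobenius theorem, used in a different
basis in Ref.~\cite{Katsura}, the lowest state of each sector has strictly
positive amplitudes. Let $\chi'$, of energy $E'$, be this state in a sector
with odd $N_y$. Let $\chi$, of energy $E$, be the one in the sector reached
by changing a $y$ atom into a $z$ atom. Define
\begin{equation}
G_\pm=\sum_r(b^\dagger_{ry}b_{rz}\pm b^\dagger_{rz}b_{ry}).
\end{equation}
Since $G_-$ generates a rotation, only the Zeeman term fails to commute with
it, and $[H,G_-]=qG_+$. Thus
\begin{equation}
(E'-E)\langle\chi'|G_-|\chi\rangle=q\langle\chi'|G_+|\chi\rangle>0 .
\end{equation}
Positivity also gives
$|\langle\chi'|G_-|\chi\rangle|\le\langle\chi'|G_+|\chi\rangle$, whence
$|E'-E|\ge q$ for every $q>0$. The continuous function $E'-E$ therefore keeps
one sign. The smallest value of $N-N_z$ is larger by one in the sector of
$\chi'$, so $E'-E=q+O(1)$ as $q\to\infty$ at fixed $L$ and $N$. The sign is
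positive, and $E'\ge E+q\ge E_0+q$. Consequently Eq.~\ref{main} holds at all
couplings when $q>0$, whether the atoms form an insulator or a superfluid.

To show that (b) cannot be omitted, we now construct a rotation-invariant,
number-conserving BEC in any dimension $d\ge2$ that has a spin gap and
violates Eq.~\ref{main} maximally. Its spin part is a toric code
\cite{Kitaev} whose strings carry valence bonds. This idea comes from
Refs.~\cite{Yao,Wang,BenZion}; we need a solvable form of it with full
rotation symmetry.

Allow at most three atoms per site. The states $b^\dagger_{r\alpha}|0\rangle$
and $A_r^\dagger b^\dagger_{r\alpha}|0\rangle/\sqrt{10}$ span the product of
a spin 1 and a two-level system, whose raising operator $\sigma_r^+$ adds a
singlet pair. Group the sites into cubic blocks of side $\ell$, with $L$ a
multiple of $8\ell$. To each block assign $2d+1$ auxiliary legs, one for each
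link to a neighboring block and one inner leg. A leg is either empty or holds
a spin $\frac12$. The space ${\cal V}$ in which an even number of these legs
are occupied contains only integer spins. A pair of spins 1 contains a
singlet and a triplet, so $k$ pairs contain spin $j$ at least $\binom{k}{j+2}$
times. For a large enough fixed $\ell$ we can therefore identify ${\cal V}$,
as a representation of the rotation group, with a subspace of the $\ell^d$
spins of a block. This subspace, times the two-level systems, is the allowed
space of the block.

On the two legs of a link $e$, let $|o\rangle$ be the empty state and
$|s\rangle$ the singlet. Put $X_e=|o\rangle\langle s|+|s\rangle\langle o|$
and $p_e=X_e^2$. Let $m_v$ be the occupation of the inner leg of block $v$,
and let $B_\square$ be the product of the $X_e$ around a plaquette. Take
\begin{align}
H_{\rm f}={}&\sum_e(1-p_e)+\sum_vm_v+\frac12\sum_\square(1-B_\square)\nonumber\\
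&-\sum_{\langle rr'\rangle}(\sigma^+_r\sigma^-_{r'}+{\rm h.c.}).
\label{solvable}
\end{align}
All terms preserve the allowed spaces, conserve $N$ and are rotation
invariant. We set a term to zero if a block that it touches is outside its
allowed space, and charge an energy $\lambda$ for each such block. Each such
block removes a bounded number of bounded terms. For a large fixed $\lambda$,
these states therefore lie at least 1 above the ground state.

The terms in the first line of Eq.~\ref{solvable} are nonnegative and commute
with all terms. They vanish on the nonzero state obtained by applying
$\prod_\square(1+B_\square)$ to empty legs. Every state with all $p_e=1$ and
all $m_v=0$ is a singlet, so the spin gap is at least 1. The second line is
the spin-$\frac12$ XY model. Its ground state on an even periodic cubic
lattice has long-range order for $d\ge2$ \cite{Kennedy}. Since $A_r^\dagger$
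has the matrix elements of $\sqrt{10}\,\sigma_r^+$, this means that
\begin{equation}
\liminf_{L\to\infty}L^{-2d}\sum_{r\ne r'}\langle A_r^\dagger A_{r'}\rangle>0 ,
\end{equation}
so singlet pairs are condensed.

Choose blocks $v$ and $v'$ at $r_1\simeq L/4$ and $3L/4$ on a straight line
that winds around the lattice. They divide it into a path $\gamma_+$ through
$\Sigma_+$ and a path $\gamma_-$ through $\Sigma_-$. Let
$c^\dagger_{v\uparrow}$ and $c^\dagger_{v\downarrow}$ fill an empty inner
leg. For a ground state $\psi_-$ define
\begin{align}
V_\pm&=c^\dagger_{v\uparrow}c^\dagger_{v'\downarrow}
\prod_{e\in\gamma_\pm}X_e,\qquad
\psi_+=\prod_{e\in\gamma_+\cup\gamma_-}X_e\,\psi_-,\nonumber\\
\phi&=V_+\psi_-=V_-\psi_+ .
\end{align}
These operators change two legs in each block they visit, so they preserve
the allowed spaces. They commute with every term of Eq.~\ref{solvable} except
that $V_\pm$ raises $m_v$ and $m_{v'}$. Hence $\psi_+$ is a ground state, and
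$\phi$ is an eigenstate of energy exactly $E_0+2$, independent of the
separation. Each $V_\pm$ acts outside $\Sigma_\mp$, and
$V_\pm^\dagger V_\pm=1$ on ground states. Therefore $\phi$ agrees with
$\psi_\pm$ on $\Sigma_\pm$.

It remains to compute the spin. We have $Q\phi=\frac12\phi+\sum_eS^z_e\phi$,
where $e$ runs over the links cut by the two faces and $S^z_e$ acts on the
leg inside the region. This operator annihilates $|o\rangle$ and turns
$|s\rangle$ into a triplet. In $S^z_e\phi$, then, $p_e$ and the $2(d-1)$
adjacent $B_\square$ vanish, so it is an eigenstate with energy $d$ above
that of $\phi$. The time average multiplies it by $e^{-\tau^2d^2}$.
Eq.~\ref{average}, which does not rely on (b), gives
\begin{equation}
\|({\cal S}-\tfrac12)\phi\|\le CL^pe^{-cL}.
\end{equation}
The left side of Eq.~\ref{main} tends to 2 and the right side to 0. This
condensate has free spin-$\frac12$ excitations in exactly the sense excluded
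for Eq.~\ref{model}.

We close with some remarks on the scope of these results. First,
Eq.~\ref{main} needs no translation symmetry. For bounded occupations it
covers disorder, any finite-range density interaction, and tunneling of
singlet pairs with the usual sign. It also covers spin-1 magnets whose
couplings are negative multiples of the permutation operator and of the
singlet projector.

Second, the parity of a twisted ring is a known diagnostic of the Haldane
phase \cite{Kitazawa}. If the lattice is viewed as a thick ring, a
spin-$\frac12$ excitation is a domain wall between a Haldane state and a
trivial one, and Eq.~\ref{dia} says that no Haldane state occurs at low
energy. Consistently with this, the Haldane phase of spin-1 bosons found in
Ref.~\cite{Yang} uses tunneling of the opposite sign on triangles.

Third, we have not excluded fractionalized phases whose excitations have
integer spin, such as those in which the spin of an atom separates from its
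particle number \cite{Demler}. Nor do we make a statement at $q=0$ when spin
is gapless.

Finally, Eq.~\ref{solvable} contains interactions among many sites. Whether
frustrated tunneling and two-body collisions alone can produce a condensate
with free spin-$\frac12$ excitations is not settled here.

\begin{thebibliography}{99}
\bibitem{Ho} T.-L. Ho, Phys. Rev. Lett. {\bf 81}, 742 (1998); T. Ohmi and
K. Machida, J. Phys. Soc. Jpn. {\bf 67}, 1822 (1998).
\bibitem{Demler} E. Demler and F. Zhou, Phys. Rev. Lett. {\bf 88}, 163001
(2002).
\bibitem{Zhou} F. Zhou, {\em Spin-$\frac12$ Collective Excitations in BEC of
Interacting Spin-1 Atoms}, arXiv preprint (June 2001).
\bibitem{Motrunich} O. I. Motrunich and A. Vishwanath, Phys. Rev. B {\bf 70},
075104 (2004).
\bibitem{Yao} H. Yao, L. Fu, and X.-L. Qi, arXiv:1012.4470.
\bibitem{Wang} C. Wang, A. Nahum, and T. Senthil, arXiv:1501.01047.
\bibitem{BenZion} D. Ben-Zion, D. Das, and J. McGreevy, arXiv:1511.01539.
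\bibitem{Zou} L. Zou, C. Wang, and T. Senthil, arXiv:1710.00743.
\bibitem{Katsura} H. Katsura and H. Tasaki, Phys. Rev. Lett. {\bf 110},
130405 (2013); arXiv:1212.6035.
\bibitem{Sign} M. B. Hastings, J. Math. Phys. {\bf 57}, 015210 (2016);
A. Smith, O. Golan, and Z. Ringel, arXiv:2005.05343; D. Seo {\em et al.},
arXiv:2503.21925.
\bibitem{Ellison} T. D. Ellison, K. Kato, Z.-W. Liu, and T. H. Hsieh, Quantum
{\bf 5}, 612 (2021). For other symmetry-protected states see R. Ma and
A. Turzillo, arXiv:2403.13280.
\bibitem{Bachmann} S. Bachmann, A. Bols, W. De Roeck, and M. Fraas,
J. Math. Phys. {\bf 62}, 011901 (2021); arXiv:2001.06458.
\bibitem{Kivelson} S. Kivelson and J. R. Schrieffer, Phys. Rev. B {\bf 25},
6447 (1982); A. S. Goldhaber and S. A. Kivelson, Phys. Lett. B {\bf 255}, 445
(1991).
\bibitem{Hastings} M. B. Hastings, Phys. Rev. B {\bf 69}, 104431 (2004).
\bibitem{Oshikawa} M. Oshikawa and T. Senthil, Phys. Rev. Lett. {\bf 96},
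060601 (2006).
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. {\bf 28}, 251
(1972); B. Nachtergaele, Y. Ogata, and R. Sims, J. Stat. Phys. {\bf 124}, 1
(2006).
\bibitem{Simon} B. Simon, Phys. Rev. Lett. {\bf 36}, 1083 (1976).
\bibitem{Hooft} G. 't Hooft, Nucl. Phys. B {\bf 153}, 141 (1979).
\bibitem{Kim} D. Kim and T. Kuwahara, arXiv:2411.02157.
\bibitem{Kitaev} A. Yu. Kitaev, Ann. Phys. (N.Y.) {\bf 303}, 2 (2003).
\bibitem{Kennedy} T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett.
{\bf 61}, 2582 (1988).
\bibitem{Kitazawa} A. Kitazawa, J. Phys. A {\bf 30}, L285 (1997).
\bibitem{Yang} H. Yang, H. Nakano, and H. Katsura, arXiv:2003.01705.
\end{thebibliography}

\end{document}
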